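\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
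\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ss}{SS}

\title[On category $\cO$ for Moore--Tachikawa varieties]{On category $\cO$ for Moore--Tachikawa varieties\\ and configurations of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore--Tachikawa varieties are attached to a semisimple group $G$ and a number $b$ of punctures. In type A they are Coulomb branches of star-shaped quivers, but no such description is available in general. We determine category $\cO$ for their quantizations, for all $G$ and $b$. We classify the simple modules, give a character formula of Kazhdan--Lusztig type, and prove a categorical symplectic duality with the Hamiltonian reduction of $T^*(G/B)^b$ by $G$.

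As an application, we find a single simple module whose composition factors record all nonvanishing products of $b$ Schubert classes, in all partial flag varieties of $G$. It belongs to category $\cO$ exactly over the tensor product cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two varieties and symplectic duality}
Let $G$ be a complex semisimple group of adjoint type, with flag variety $\cB$ and Langlands dual group $G^\vee$. Fix $b\ge1$ and put $X=\cB^b$. Two symplectic spaces are attached to these data. The first is the Hamiltonian reduction of $T^*X$ by $G$, which we call the \emph{Higgs branch}. It depends on a stability condition $\xi=(\xi_1,\dots,\xi_b)$, a tuple of regular dominant weights of $G$. The second is the \emph{Moore--Tachikawa variety}, a Hamiltonian $(G^\vee)^b$-space which was predicted in \cite{MT} and constructed by Ginzburg and Kazhdan and by Braverman, Finkelberg and Nakajima (see \cite{BFN,Gi25}). By the work of Benini, Tachikawa and Xie \cite{BTX}, they should be the Higgs and Coulomb branches of one theory.

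\begin{Question}
How are the representation theories of these two spaces related?
\end{Question}

The symplectic duality of Braden, Licata, Proudfoot and Webster \cite{BLPW} predicts that category $\cO$ on one side is governed by the Ext algebra of the simple objects on the other. For affine Grassmannian slices and quiver varieties, this was studied by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY}, who identified category $\cO$ for a truncated shifted Yangian with the modules over a parity KLRW algebra. Webster \cite{We} extended the method to Coulomb branches of linear representations.

Those arguments diagonalize a Gelfand--Tsetlin subalgebra. For $G=PGL_n$ the Moore--Tachikawa variety is the Coulomb branch of a star-shaped quiver \cite{BFN}, so such a subalgebra is at hand. For a general $G$ we have neither this subalgebra nor a presentation. We will answer the question without them.

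\subsection{Eisenstein algebras}
Let $A$ be the quantized Moore--Tachikawa variety (Definition \ref{def:A}). It receives a map from $U=U(\g^\vee)^{\otimes b}$. A \emph{weight module} is an $A$-module which is locally finite for a Borel subalgebra of $(\g^\vee)^b$, and in which each simple highest weight $U$-module $\sL(\la)$ has finite multiplicity. \emph{Category $\cO_\xi$} consists of the weight modules on which the eigenvalues of $\xi$ are bounded above. Until Section \ref{sec:nonint} we consider modules with integral weights.

A weight $\la=(\la_1,\dots,\la_b)$ whose entries lie in one Weyl group orbit determines a parabolic subgroup $P$ and $b$ Schubert varieties in $G/P$. Placing these Schubert varieties at $b$ varying flags and intersecting them gives a proper family over $X$. The direct image of its intersection complex is a semisimple complex $\cE_\la$. We call its simple summands \emph{Eisenstein sheaves}. There are only finitely many complexes $\cE_\la$, and the equivariant Ext algebra of their sum is the \emph{Eisenstein algebra} $R$. It takes the place of the KLRW algebra.

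\begin{Theorem}\label{th:equiv}
The category of integral weight modules over $A$ is equivalent to the category of finite-dimensional nilpotent right $R$-modules. Its simple objects $\sS(\cL)$ are indexed by the Eisenstein sheaves $\cL$, and
\[
[\sS(\cL):\sL(\la)]=\sum_{n\in\mathbb Z}[\cE_\la:\cL[n]].
\]
\end{Theorem}

Let $\cT\subset D^b_G(X)$ be the triangulated category generated by the Eisenstein sheaves. Let $\cT_\xi$ be its quotient by the objects whose singular support is $\xi$-unstable. As in \cite{We}, we regard this quotient as a category of microlocal sheaves on the Higgs branch. Our main result is the following duality.

\begin{Theorem}\label{th:dual}\hfill
\begin{enumerate}
\item The module $\sS(\cL)$ lies in $\cO_\xi$ if and only if the singular support of $\cL$ contains a $\xi$-semistable point.
\item Let $\cL_\xi$ be the sum of these sheaves, which are the simple perverse objects of $\cT_\xi$. Then $\cO_\xi$ is equivalent to the category of finite-dimensional nilpotent right modules over $\Ext^\bullet_{\cT_\xi}(\cL_\xi,\cL_\xi)$.
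\end{enumerate}
\end{Theorem}

Non-integral weights are described in the same way by the fixed loci of semisimple elements of $G$, that is, by the twisted sectors of the Higgs branch (Theorem \ref{th:nonint}).

\subsection{Highest weights and Hodge systems}
In \cite{KTWWY} the highest weights form a product monomial crystal, whose elements label graded quiver varieties. Here the analogous objects are the points of the Higgs branch fixed by dilation, which we call \emph{Hodge systems} (Section \ref{sec:hodge}).

\begin{Theorem}\label{th:hodge}
If there is a $\xi$-stable Hodge system of type $\la$, then $\cO_\xi$ contains a simple module of highest weight $\la-\rho$.
\end{Theorem}

\subsection{Tensor product cones}
The constant sheaf on $X$ is an Eisenstein sheaf. In Section \ref{sec:horn} we compute the character of the corresponding module in terms of Schubert calculus. This module lies in $\cO_\xi$ exactly when $V(n\xi_1)\otimes\dots\otimes V(n\xi_b)$ has a nonzero invariant for some $n\ge1$.

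\subsection{Earlier work}
For $b=2$ the Moore--Tachikawa variety is $T^*G^\vee$, and Theorem \ref{th:equiv} is a form of the self-duality of Soergel \cite{So} and Beilinson, Ginzburg and Soergel \cite{BGS}. We use Soergel's description of projective modules as an input. Theorem \ref{th:equiv} has the shape of the duality proposed by Finkelberg, Ginzburg and Travkin \cite{FGT} for hyperspherical varieties, although $G$ usually has infinitely many orbits on $X$. The proof of Theorem \ref{th:dual}(2) adapts the perfection argument of Atiyah and Bott \cite{AB} and Kirwan \cite{Ki}. A Morse decomposition of this kind for $D$-modules was developed by McGerty and Nevins \cite{MN}.

Our results have three limits. We do not prove that the algebra in Theorem \ref{th:dual}(2) is Koszul. We do not claim that $\cT_\xi$ contains every microlocal sheaf on the core of the Higgs branch, which is in general an orbifold. Nor do we claim a converse to Theorem \ref{th:hodge}.

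\subsection{Outline of the proofs}
To each $\la$ we attach a module $M_\la$ over a power series ring $S$. Theorem \ref{th:equiv} comes from two isomorphisms, both compatible with composition:
\[
\Hom_{A\otimes S}\big(A\otimes_U\sP(\la),A\otimes_U\sP(\mu)\big)
\xrightarrow{\ \ref{prop:struktur}\ }\Hom_S(M_\la,M_\mu)
\xleftarrow{\ \ref{prop:ext}\ }\Ext_G^\bullet(\cE_\la,\cE_\mu)^\wedge .
\]
Here $\sP(\la)$ is a deformed projective $U$-module. The first map takes Whittaker coinvariants, and the second takes equivariant cohomology.

It follows that $\cO_\xi$ is obtained by killing the idempotents of those $\cE_\la$ which come from destabilizing parabolics. In Section \ref{sec:O} we compare this with the quotient $\cT_\xi$, removing one unstable stratum of $T^*X$ at a time. The key point is that, near a generic point of the open stratum of a singular support, hyperbolic restriction is exact and does not vanish.

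\section{Background}

\subsection{Notation}\label{sec:not}
In this subsection $G$ may be any connected reductive group. Fix $T\subset B\subset G$, with Weyl group $W$ and cocharacter lattice $\Lambda\subset\ft$. Sheaves have complex coefficients. For a parabolic $P$, we write $\Gamma_P^G\colon D^b_P(X)\to D^b_G(X)$ for the right adjoint of the forgetful functor. It is the direct image along the proper map $G\times^PX\to X$.

A cocharacter $x$ of $G$ defines a parabolic $P_x$, whose Lie algebra $\fp_x$ is the sum of the nonnegative weight spaces. Given $B'\in\cB$, conjugate $x$ into $B'$ by an element of $P_x$, and let $x(B')\in\Lambda$ be its image in the abstract Cartan group $B'/[B',B']=T$.

We call $\la\in\ft^b$ \textbf{balanced} if its entries lie in one $W$-orbit. For balanced $\la\in\Lambda^b$, choose $x$ in this orbit and set
\[
C_\la=\{(B_1,\dots,B_b)\in X: x(B_i)=\la_i\},\qquad \cE_\la=\Gamma_{P_x}^G\IC(\overline{C_\la}),\qquad \deg\la=\sum_i\langle\xi_i,\la_i\rangle .
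\]
The set $C_\la$ is an orbit of $P_x^b$, and $\cE_\la$ depends only on $P_x$ and this orbit. In particular $\cE_{n\la}=\cE_\la$ for $n\ge1$. Since each $\xi_i$ is regular dominant,
\begin{equation}\label{eq:mono}
C_\mu\subset\overline{C_\la}\setminus C_\la\quad\Longrightarrow\quad\deg\mu>\deg\la .
\end{equation}

\subsection{Deformed category $\cO$}
Now $G$ is adjoint, so that $\Lambda$ is the weight lattice of $\g^\vee$. The centre of $U$ is $Z=(\C[\ft]^W)^{\otimes b}$. We let $\sL(\la)$ have highest weight $\la-\rho$, so that $z\in Z$ acts on it by $z(\la)$.

Put $S=\C[[\ft^b]]$. Let $\widetilde\cO$ be the deformed category $\cO$ for $U$ \cite{So,Fi}. Its objects are the finitely generated $U\otimes S$-modules, locally finite for the positive nilradical, which are sums of weight spaces on which a Cartan element $h$ acts by $\nu(h)+h\in S$. The projective cover $\sP(\la)$ of $\sL(\la)$ has a flag by deformed Verma modules.

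Fix a coset of $\Lambda^b$ in $\ft^b$, and a deformed Verma module $\Delta$ whose parameter is regular, dominant and in this coset. The centre acts on $\Delta$ through a flat map $Z\to S$. Each $\sP(\la)$ with $\la$ in the coset is a summand of $V\otimes\Delta$ for some finite-dimensional $U$-module $V$ \cite{BG}. Write $V_U=V\otimes U$ for the bimodule with $V_U\otimes_UM=V\otimes M$.

\begin{Lemma}\label{lem:BG}
Let $K$ be a $U$-bimodule whose adjoint action is locally finite. Then
\[
\Hom_{U\text{-}U}(V_U,K\otimes_UV'_U)\otimes_ZS\xrightarrow{\ \sim\ }\Hom_{U\otimes S}\big(V\otimes\Delta,\,K\otimes_U(V'\otimes\Delta)\big).
\]
In particular, the right side is an exact functor of $K$.
\end{Lemma}

\begin{proof}
Both sides are right exact and commute with direct sums, so we may assume $K=V''_U$. Both sides are then free $S$-modules of finite rank. Modulo the maximal ideal, the map is bijective by the description of morphisms between projective functors in \cite[Theorem 3.5]{BG}. The left side is exact by complete reducibility and the flatness of $S$.
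\end{proof}

\subsection{The Whittaker functor}
Let $\psi$ be a nondegenerate character of the negative nilradical $\fn_-$ of $(\g^\vee)^b$, and let $Q=\C_\psi\otimes_{U(\fn_-)}U$, a right $U$-module. By Kostant's theory \cite{Ko} (see also \cite[\S2]{BF}),
\begin{equation}\label{eq:kostant}
\End_U(Q)=Z,\qquad Q\otimes_UV_U\cong Q^{\oplus\dim V}.
\end{equation}
The functor $\V=Q\otimes_U-$ is exact on $\widetilde\cO$ and takes each deformed Verma module to $S$. On each block it is isomorphic to Soergel's functor \cite{Ba}. We need the following form of Soergel's theorem \cite{So}, whose deformed version is obtained by combining \cite{Fi} and \cite{BM}. A hat denotes completion with respect to the grading.

\begin{Theorem}\label{th:soergel}
Let $\la\in\Lambda^b$ be balanced, and let $P=P_x$ be as in Section \ref{sec:not}. Then $\V\sP(\la)\cong IH^\bullet_{P^b}(\overline{C_\la})^\wedge$. Here $S$ acts by Chern classes of line bundles on $X$. An element $z$ of the $i$th factor of $Z$ acts by the class $z(x+\cdot)\in\C[\ft]^{W_x}=H^\bullet_P(\mathrm{pt})$ from the $i$th factor of $P^b$.
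\end{Theorem}

\subsection{Stability}\label{sec:stab}
Let $G$ be reductive. A point of $T^*X$ is a tuple $y=(B_i,\phi_i)$ with $\phi_i$ in the nilradical of $B_i$, and the moment map is $m(y)=\sum\phi_i$. We say that a cocharacter $\beta$ \textbf{preserves} $y$ if every $\phi_i$ lies in $\fp_\beta$, and we put $\deg(\beta,y)=\sum\langle\xi_i,\beta(B_i)\rangle$. The point $y$ is \textbf{semistable} (respectively \textbf{stable}) if $\deg(\beta,y)\le0$ (respectively $<0$) for every nonzero cocharacter $\beta$ of $[G,G]$ which preserves it.

We recall the stratification of Kempf and Kirwan \cite{Ke,Ki}; see \cite[\S2.1]{HL} for varieties projective over an affine variety. Fix an invariant rational inner product on cocharacters. If $y$ is unstable, then $\deg(\beta,y)/|\beta|$ attains a positive maximum among these cocharacters, called the \textbf{instability} of $y$. The optimal $\beta$ is unique up to scaling and conjugation by $P_\beta$. In particular $P_\beta$ contains the stabilizer of $y$.

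The unstable locus is a finite union of smooth strata $\Omega_1,\Omega_2,\dots$, numbered by weakly decreasing instability, and each union $\Omega_{\le k}$ is closed. A stratum is determined by an optimal $\beta$, with parabolic $P=P_\beta$ and centralizer $L$, together with a component $X_L$ of $X^\beta$. This component is a product of $b$ flag varieties of $L$. We have
\begin{equation}\label{eq:stratum}
\Omega_k\cong G\times^P\ell^{-1}\big((T^*X_L)^{ss}\big),\qquad \ell(y)=\lim_{t\to0}\beta(t)y ,
\end{equation}
where semistability refers to $L$. If $\ell(y)$ is an unstable point of $T^*X_L$, then $y$ has greater instability than the points of $\Omega_k$.

\section{Eisenstein algebras}

In this section $G$ is reductive. Each $\cE_\la$ is semisimple by the decomposition theorem.

\begin{Definition}
Let $\cE$ be the sum of the finitely many distinct complexes $\cE_\la$. The \textbf{Eisenstein algebra} is $R=\Ext^\bullet_G(\cE,\cE)$. It is an algebra over $\C[\ft^b]$, which acts by Chern classes. A module is \textbf{nilpotent} if the linear functions on $\ft^b$ act nilpotently.
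\end{Definition}

Choose $b$ words in the simple reflections. Let $Y$ be the variety of all flags $B_0$ together with $b$ galleries of these types starting at $B_0$, and let $f\colon Y\to X$ record the $b$ endpoints. We call $f_*\C_Y$ a \textbf{Bott--Samelson complex}.

Each $\overline{C_\la}$ is a product of Schubert varieties for a Borel subgroup $B\subset P_x$, and $\Gamma_B^G\IC(\overline{C_\la})=H^\bullet(P_x/B)\otimes\cE_\la$. Applying the decomposition theorem to Bott--Samelson resolutions, we see that the $\cE_\la$ and the Bott--Samelson complexes have the same simple summands up to shift.

The next result extends the theorems of Soergel \cite{So} and Ginzburg \cite{Gi91} on Ext groups, and its proof follows their pattern.

\begin{Proposition}\label{prop:ext}
For Eisenstein sheaves $\cF,\cG$, taking cohomology gives an isomorphism
\[
\Ext^\bullet_G(\cF,\cG)\xrightarrow{\ \sim\ }\Hom_{\C[\ft^b]}\big(H^\bullet_G(\cF),H^\bullet_G(\cG)\big).
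\]
\end{Proposition}

\begin{proof}
We may assume that $\cF$ and $\cG$ are Bott--Samelson complexes. A simple reflection $s$ in one factor of $W^b$ defines a $\mathbb P^1$-fibration $\pi$ with source $X$. On cohomology, $\pi_*$ and $\pi^*$ are restriction and induction for the Frobenius extension $\C[\ft^b]^s\subset\C[\ft^b]$. The unit of $(\pi^*,\pi_*)$ and the counit of $(\pi_*,\pi^!)$ induce the inclusion and the Demazure operator. Hence the claim for $(\pi^*\pi_*\cF,\cG)$ is equivalent to the claim for $(\cF,\pi^*\pi_*\cG)$.

Bott--Samelson complexes are obtained by applying these functors $\pi^*\pi_*$ to the constant sheaf of the small diagonal $\cB\subset X$. So we may assume $\cF=\C_\cB$ and $\cG=f_*\C_Y$. Let $J_0\subset\C[\ft^b]$ be the ideal of the diagonal. We must show that the cohomology of $\cG$ with supports in $\cB$ maps isomorphically onto the part of $H^\bullet_G(Y)$ killed by $J_0$.

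Fix $B_1=B$. This replaces $X$ by $\cB^{b-1}$, the diagonal by a point, and $G$-equivariant by $T$-equivariant cohomology. It replaces $Y$ by a smooth projective variety $Y_1$ with finitely many $T$-fixed points. The products $C_w$ of Bruhat cells, for $w\in W^{b-1}$, are the attracting cells of a regular dominant cocharacter. Therefore $f^{-1}(C_w)$ is paved by attracting cells of $Y_1$. It follows that $H^\bullet_T(Y_1)$ has a filtration whose subquotients are the equivariant Borel--Moore homologies of the $f^{-1}(C_w)$, and these are free over $\C[\ft]$.

The first step, $w=1$, is the cohomology with supports, and it is killed by $J_0$. On the subquotient for $w$, the ring $\C[\ft^b]$ acts by restriction to the graph of $w$. For $w\ne1$ this graph is not the diagonal, so no nonzero element of the subquotient is killed by $J_0$.
\end{proof}

\section{Weight modules and Eisenstein algebras}

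\subsection{The quantized Moore--Tachikawa variety}
Let $D$ be the algebra of linear operators on $Q$, written on the right, which are locally finite for the adjoint action of $(\g^\vee)^b$. It contains $U$. It is the Whittaker reduction of the differential operators on $(G^\vee)^b$, and it quantizes the $b$th power of the product of $G^\vee$ with the Kostant slice. Let $J\subset Z$ be the kernel of the multiplication map $Z\to\C[\ft]^W$.

\begin{Definition}\label{def:A}
The \textbf{quantized Moore--Tachikawa variety} is the quantum Hamiltonian reduction
\[
A=\{a\in D/DJ: Ja=0\},
\]
with the multiplication induced from $D$.
\end{Definition}

This is the quantum form of the Ginzburg--Kazhdan construction. For the relation with the derived Satake category, which we will not use, see \cite{BFN,Gi25}. Note that $U$ maps to $A$, that its adjoint action on $A$ is locally finite, and that $A$ acts on $Q/QJ$ on the right.

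Put $M_\la=\V\sP(\la)/J\,\V\sP(\la)$. If $\la$ is not balanced, then an element of $J$ acts invertibly and $M_\la=0$. Suppose that $\la$ is balanced and integral. Since $\ft/W_x\to\ft/W$ is \'etale at $x$, the ideal $J$ generates the kernel of $H^\bullet_{P^b}(\mathrm{pt})^\wedge\to H^\bullet_P(\mathrm{pt})^\wedge$. By Theorem \ref{th:soergel} and equivariant formality,
\begin{equation}\label{eq:M}
M_\la\cong IH^\bullet_P(\overline{C_\la})^\wedge=H^\bullet_G(\cE_\la)^\wedge .
\end{equation}

\begin{Proposition}\label{prop:struktur}
If $\la,\mu\in\ft^b$ are congruent modulo $\Lambda^b$, then the functor $(Q/QJ)\otimes_A-$ gives an isomorphism
\[
\Hom_{A\otimes S}\big(A\otimes_U\sP(\la),A\otimes_U\sP(\mu)\big)\xrightarrow{\ \sim\ }\Hom_S(M_\la,M_\mu).
\]
\end{Proposition}

\begin{proof}
Put $\Phi(K)=\Hom_{U\otimes S}(\sP(\la),K\otimes_U\sP(\mu))$. This functor is exact by Lemma \ref{lem:BG}, and the left side is $\Phi(A)$. The action of $D$ on $Q$ gives a map
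\begin{equation}\label{eq:PhiD}
\Phi(D)\to\Hom_S(\V\sP(\la),\V\sP(\mu)).
\end{equation}
To see that it is bijective, replace the two projectives by $V\otimes\Delta$ and $V'\otimes\Delta$. The locally finite part of $\Hom_\C(Q,Q\otimes_UV'_U)$ is $D\otimes_UV'_U$. So by Lemma \ref{lem:BG}, our map becomes the natural map
\[
\Hom_U(Q\otimes_UV_U,\,Q\otimes_UV'_U)\otimes_ZS\to\Hom_S(Q\otimes_UV_U\otimes_U\Delta,\ Q\otimes_UV'_U\otimes_U\Delta).
\]
This is bijective by \eqref{eq:kostant}, because $Q\otimes_U\Delta=S$.

Under \eqref{eq:PhiD}, right and left multiplication by $Z$ become the actions of $Z$ on the target and on the source. Choose finitely many generators of $J$. They present $D/DJ$ as a cokernel and $A$ as a kernel of bimodule maps. As $\V\sP(\la)$ is free over $S$, exactness gives first $\Phi(D/DJ)=\Hom_S(\V\sP(\la),M_\mu)$ and then $\Phi(A)=\Hom_S(M_\la,M_\mu)$. The resulting map comes from the action of $A$ on $Q/QJ$, so it is the map in the statement.
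\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
Consider the $A\otimes S$-modules which, over $U\otimes S$, are unions of objects of $\widetilde\cO$ with integral weights. The modules $A\otimes_U\sP(\la)$ form a set of finitely generated projective generators of this category. They represent the functors $W_\la=\Hom_{U\otimes S}(\sP(\la),-)$. By Propositions \ref{prop:ext} and \ref{prop:struktur} and equation \eqref{eq:M}, the nonzero generators correspond to the $\cE_\la$, with completed Ext groups as morphisms. So this category is equivalent to that of right $R^\wedge$-modules, and $W_\la$ becomes multiplication by the idempotent $e_\la$ of $\cE_\la$.

On a weight module, the nilpotent parts of the Cartan elements commute with $A$, because the Cartan subalgebra acts semisimply on $A$. They define an action of $S$ which places the module in the category above, and $\dim W_\la(M)=[M:\sL(\la)]$. Conversely, suppose that every $W_\la(M)$ is finite-dimensional. Then the maximal ideal of $S$ acts locally nilpotently on $M$, since $M$ is the sum of the images of the $\sP(\la)$. Hence $M$ arises from a weight module. Thus weight modules correspond to finite-dimensional $R^\wedge$-modules, that is, to finite-dimensional nilpotent $R$-modules.

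Finally, $R$ is finite over $\C[\ft^b]$. It is Morita equivalent to the Ext algebra of the sum of the Eisenstein sheaves, which is nonnegatively graded and is a product of copies of $\C$ in degree $0$. So the nilpotent simple modules are dual to the multiplicity spaces of the sheaves $\cL$ in $\cE$. Applying $e_\la$ gives the formula.
\end{proof}

\begin{Corollary}\label{cor:O}
This equivalence identifies $\cO_\xi$ with the finite-dimensional nilpotent modules over $R/\langle e_\la:\deg\la>0\rangle$.
\end{Corollary}

\begin{proof}
If $W_\la(M)\ne0$, then $W_{n\la}(M)\neq0$ for all $n\ge1$. Thus $M$ is unbounded if $\deg\la>0$. Conversely, the eigenvalues of $\xi$ on $\sL(\la)$ are at most $\deg\la$.
\end{proof}

\section{Category $\cO$ and singular supports}\label{sec:O}

\subsection{Hyperbolic restriction and Morse groups}
Let $\C^\times$ act linearly on $V_0\times V_+\times V_-$, with zero, positive and negative weights on the three factors. For an equivariant constructible complex $\cF$, let $r^*\cF$ be the direct image with compact supports of $\cF|_{V_0\times V_+}$ on $V_0$. For a smooth real function $f$ vanishing at a point $p$, write $\mathsf M_f(\cF)=(R\Gamma_{\{f\ge0\}}\cF)_p$. Put $h=|v_-|^2-|v_+|^2$, using norms for which the weight spaces are orthogonal.

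The half-open box in the next proof appears in work of Goresky and MacPherson \cite{GM}. The extra variable is a device familiar from work of Tamarkin.

\begin{Lemma}\label{lem:morse}
For $p\in V_0$ and a function $f$ on $V_0$ vanishing at $p$, we have $\mathsf M_f(r^*\cF)\cong\mathsf M_{f+h}(\cF)$. In particular $\Ss(r^*\cF)\subset\Ss(\cF)\cap T^*V_0$.
\end{Lemma}

\begin{proof}
Let $\theta$ be the real vector field of the action which contracts $V_+$ and expands $V_-$. Let $\square=\{|v_+|<1,\ |v_-|\le1\}$. The sets $\square\cap\{v_-\ne0\}$ and $\{v_-=0,\ |v_+|\ge1\}$ are fibred by the flow into half-open intervals, along which $\cF$ is constant. So they contribute nothing to cohomology with compact supports, and $r^*\cF$ is the direct image of $\cF\otimes\C_\square$.

Add a real coordinate $t$, with dual coordinate $\tau$. Let $\cF'$ be the tensor product of the pullback of $\cF$ with the constant sheaf of $(\square\times\R)\cap\{t\ge h\}$. Covectors in $\Ss(\cF)$ kill $\theta$. The three inequalities contribute nonnegative multiples of
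\[
d|v_+|^2,\qquad -d|v_-|^2,\qquad dt-dh .
\]
Each of these is negative on $\theta$ wherever it occurs, except for the last one at $v_+=v_-=0$, where it equals $dt$. Hence the tensor product is non-characteristic, and $\Ss(\cF')$ consists of sums of such covectors \cite[5.4.14]{KS}. Such a sum has $\tau\ge0$. If it has $\tau>0$ and kills $\theta$, then it lies over $v_\pm=0$, $t=0$.

Let $\Psi$ be the direct image of $\cF'$ on $V_0\times\R$; the projection is proper on the support. By \cite[5.4.4]{KS}, we have $\tau\ge0$ on $\Ss(\Psi)$, and $\tau=0$ over $t\neq0$. Moreover $\Psi$ is zero for $t<-1$ and is the pullback of $r^*\cF$ for $t>1$. By \cite[5.4.5]{KS} the same holds for $t<0$ and for $t>0$. Since $-dt\notin\Ss(\Psi)$, we conclude that $\Psi\cong r^*\cF\boxtimes\C_{[0,\infty)}$.

We compute $\mathsf M_{f+t}(\Psi)$ at $(p,0)$ in two ways. The set $\{t\ge0,\ f+t<0\}$ projects onto $\{f<0\}$ with intervals as fibres, so it equals $\mathsf M_f(r^*\cF)$. By proper base change it is also the cohomology of the fibre over $(p,0)$ with coefficients in $R\Gamma_{\{f+t\ge0\}}\cF'$. By the estimate above, this sheaf vanishes on the fibre away from $v_\pm=0$. Its stalk there is $\mathsf M_{f+h}(\cF)$, by the same projection argument with $t-h$ in place of $t$.
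\end{proof}

\begin{Lemma}\label{lem:exact}
Let $\mathcal N$ be a $\C^\times$-stable conic Lagrangian subvariety which is smooth at a point $\zeta\in T^*V_0$. There are a function $f$ with $df(p)=\zeta$ and an integer $c$ with the following property. For every equivariant perverse sheaf $\cF$ with $\Ss(\cF)\subset\mathcal N$, the complex $\mathsf M_f(r^*\cF)$ is concentrated in degree $c$, and it is nonzero if $\zeta\in\Ss(\cF)$.
\end{Lemma}

\begin{proof}
The tangent space $T_\zeta\mathcal N$ is the sum of a Lagrangian subspace of $T^*V_0$ and a $\C^\times$-stable Lagrangian subspace of $T^*(V_+\times V_-)$. Choose $f$ so that the graph of $df$ is transverse to the first. The quadratic form given by pairing a covector with $\theta$ vanishes on the second subspace, and it is definite on the graph of $dh$. So the graph of $d(f+h)$ is transverse to $\mathcal N$ at $\zeta$.

For a transverse test function, the Morse group of a perverse sheaf lies in one degree, which depends only on $\mathcal N$ and the function. Its dimension is the multiplicity of $\mathcal N$ at $\zeta$ in the characteristic cycle \cite[\S7.5, 10.3.12]{KS}. Now apply Lemma \ref{lem:morse}.
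\end{proof}

Products of partial flag varieties are covered by torus-stable affine spaces with linear action, so both lemmas apply to them.

\subsection{The functors attached to a stratum}
Let $G$ be reductive. Let $\cT(G)$ be the category of complexes in $D^b_G(X)$ whose simple perverse constituents are Eisenstein sheaves. Let $\cU(G)\subset\cT(G)$ consist of the objects with unstable singular support, and let $\cU_k\subset\cU(G)$ consist of those with singular support in $\Omega_{\le k}$.

Fix $k$, and let $\beta,P,L,X_L$ be as in Section \ref{sec:stab}. Let $j\colon C\to X$ be the inclusion of the attracting set of $X_L$, which is a $P^b$-orbit, and let $q\colon C\to X_L$ be the limit map. We have functors
\[
r^*=q_!j^*,\quad r^!=q_*j^!\colon D^b_G(X)\to D^b_L(X_L),\qquad \Ind=\Gamma_P^Gj_*q^!,\quad \Ind_!=\Gamma_P^Gj_!q^! .
\]
Here $\Ind$ is right adjoint to $r^*$, and a shift of $\Ind_!$ is left adjoint to $r^!$.

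\begin{Lemma}\label{lem:functors}
Let $\cK\in\cT(L)$.
\begin{enumerate}
\item The functors $r^*,r^!$ map $\cT(G)$ to $\cT(L)$ and $\cU_{k-1}$ to $\cU(L)$. They preserve semisimplicity.
\item If $\cG$ is a simple constituent of $j_*q^!\cK$ or $j_!q^!\cK$, then $\Gamma_P^G\cG$ is a shifted summand of some $\cE_\la$ with $\deg\la>0$.
\item This complex $\Gamma_P^G\cG$ lies in $\cU_k$. It lies in $\cU_{k-1}$ if $\cG|_C=0$ or if $\cK\in\cU(L)$.
\item The cone of the counit $r^*\Ind\cK\to\cK$ lies in $\cU(L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By duality it is enough to treat $r^*$. For a Bott--Samelson complex, $r^*f_*\C_Y$ is an iterated extension of shifts of $f_*\C_{Y'}$, where $Y'$ runs over the components of $Y^\beta$ lying over $X_L$. The flag $B_0$ exhibits $Y'$ as a homogeneous bundle over $L/B_L$, whose fibre is a product of $b$ varieties, one for each gallery. So $f_*\C_{Y'}$ is obtained by applying $\Gamma_{B_L}^L$ to an external product of $B_L$-equivariant complexes, and it lies in $\cT(L)$. The statement on $\cU_{k-1}$ follows from Lemma \ref{lem:morse}, since $(T^*X_L)^{ss}\subset\Omega_k$. Semisimplicity is Braden's theorem \cite{Br}.

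(2) We may assume that $\cK=\Gamma_{B_L}^L(\cK_1\boxtimes\dots\boxtimes\cK_b)$. Let $B'\subset P$ be the preimage of $B_L$. Then $j_*q^!\cK$ and $j_!q^!\cK$ are iterated extensions of shifts of the semisimple complexes $\Gamma_{B'}^P\IC(\overline{C'})$, where $C'\subset\overline C$ is an orbit of $(B')^b$. So $\cG$ is a shifted summand of one of these. Choose a cocharacter $x$ with $P_x=B'$ whose direction is close to that of $\beta$, and write $C'=C_\la$. By \eqref{eq:mono}, $\beta$ has positive degree on $\overline C$. Hence $\deg\la>0$.

(3) The sheaf $\cG$ is constant along the orbits of the unipotent radical of $P^b$. So $\beta$ preserves every $y\in\Ss(\cG)$. If $y$ lies over $\overline C\setminus C$, it has greater instability than $\Omega_k$ by \eqref{eq:mono}. If $y$ lies over $C$, then $\ell(y)\in\Ss(\cK)$. The claim follows from Section \ref{sec:stab}, since $\Ss(\Gamma_P^G\cG)\subset G\cdot\Ss(\cG)$.

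(4) Let $\widetilde\cK$ be the $G$-equivariant complex on $G/P\times X$ whose fibre over the base point is $j_*q^!\cK$. Filter $G/P$ by its $P$-orbits. This writes $r^*\Ind\cK$ as an iterated extension of direct images of hyperbolic restrictions of $\widetilde\cK$. The closed orbit contributes the quotient $\cK$, and the quotient map is the counit.

Let $\zeta$ lie in the singular support of another piece. By Lemma \ref{lem:morse}, we have $\zeta\in g\cdot\Ss(j_*q^!\cK)$ for some $g\notin P$. As in (3), $g\beta g^{-1}$ preserves $\zeta$ and has degree at least $\deg(\beta,\zeta)$. By the uniqueness of the optimal parabolic, $\beta$ is not optimal for $\zeta$. So $\zeta\notin(T^*X_L)^{ss}$.
\end{proof}

\begin{Lemma}\label{lem:smooth}
Let $\cF,\cF'\in\cU_k$ with $\cF\notin\cU_{k-1}$. Then $\mathcal N=\Ss(\cF)\cup\Ss(\cF')$ is smooth at some point $\zeta\in\Ss(\cF)\cap(T^*X_L)^{ss}$. Moreover $r^*\cF\notin\cU(L)$.
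\end{Lemma}

\begin{proof}
Put $N=\mathcal N\cap(T^*X_L)^{ss}$, an isotropic subvariety of $T^*X_L$. The set $\mathcal N$ is closed and $G$-stable, and lies in $m^{-1}(0)$. So \eqref{eq:stratum} shows that $\mathcal N\cap\Omega_k$ is contained in
\[
\widetilde N=G\times^P\big(\ell^{-1}(N)\cap m^{-1}(0)\big).
\]
The fibres of $\ell$ have dimension $\dim X-\dim X_L$, and $m$ maps $\ell^{-1}(N)$ to the nilradical $\fn_P$. At a point of $N$, the differential of $m$ along the fibre is onto $\fn_P$, because the stabilizer of the point lies in $P$. By equivariance under $\beta$, the same holds along the whole fibre. Since $\dim\fn_P=\dim G/P$, the variety $\widetilde N$ has dimension $\dim N+\dim X-\dim X_L$, and it is smooth over the smooth locus of $N$.

Now $\Omega_k$ is open in $\Omega_{\le k}$, so $\Ss(\cF)\cap\Omega_k$ has dimension $\dim X$. The same count, applied to $\Ss(\cF)$, shows that $\Ss(\cF)$ contains a component of $N$ of dimension $\dim X_L$. Take for $\zeta$ a smooth point of $N$ on this component. Near $\zeta$, the Lagrangian $\mathcal N$ is contained in the smooth variety $\widetilde N$ of the same dimension, and so equals it.

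Apply Lemma \ref{lem:exact} to the perverse cohomology sheaves of $\cF$. It gives
\begin{equation}\label{eq:texact}
H^{c+n}\mathsf M_f(r^*\cF)=H^c\mathsf M_f(r^*\,{}^p\!H^n\cF),
\end{equation}
and this is nonzero for some $n$. Hence $\zeta\in\Ss(r^*\cF)$.
\end{proof}

\subsection{Simple objects of category $\cO$}

\begin{Proposition}\label{prop:unstable}
An Eisenstein sheaf $\cL\in\cU(G)$ is a shifted summand of some $\cE_\la$ with $\deg\la>0$. The converse holds if $\sum\xi_i$ is trivial on the connected centre of $G$.
\end{Proposition}

\begin{proof}
Choose $k$ with $\cL\in\cU_k\setminus\cU_{k-1}$, and consider the unit $\eta\colon\cL\to\Ind r^*\cL$. Its target lies in $\cU_k$. Choose $\zeta$, $f$ and $c$ for these two objects by Lemmas \ref{lem:smooth} and \ref{lem:exact}.

The map $r^*\eta$ is split injective, so $H^c\mathsf M_f(r^*\eta)\ne0$. The isomorphism \eqref{eq:texact} is natural for complexes with singular support in $\mathcal N$. Therefore ${}^p\!H^0(\eta)\neq0$, and $\cL$ is a constituent of $\Ind r^*\cL$. Lemma \ref{lem:functors}(2) gives the claim.

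Conversely, every point of $\Ss(\cE_\la)$ is preserved by a cocharacter of degree at least $\deg\la$.
\end{proof}

Together with Corollary \ref{cor:O}, this proves Theorem \ref{th:dual}(1).

\subsection{The Ext algebra of the Higgs branch}

\begin{Proposition}\label{prop:kirwan}
For semisimple $\cF,\cG\in\cT(G)$, the map
\[
\Ext^\bullet_G(\cF,\cG)\to\Ext^\bullet_{\cT(G)/\cU(G)}(\cF,\cG)
\]
is surjective. Its kernel consists of the morphisms which factor through a semisimple object of $\cU(G)$.
\end{Proposition}

\begin{proof}
We use induction on the semisimple rank. We prove the same statement with $\cU_k$ in place of $\cU(G)$ by a second induction on $k$, starting with $\cU_0=0$. Write $\Ext_k$ for the graded morphisms in $\cT(G)/\cU_k$, and $\Ext_L^{ss}$ for those in $\cT(L)/\cU(L)$.

By Lemma \ref{lem:functors}, our functors and their adjunctions descend to $\cT(G)/\cU_{k-1}$ and $\cT(L)/\cU(L)$. There $\Ind_!\cong\Ind$ and $r^*\Ind\cong\mathrm{id}$. For any $\cF$, form the triangle
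\[
\cF'\to\cF\xrightarrow{\ \eta\ }\Ind r^*\cF\to .
\]
Then $r^*\cF'\in\cU(L)$, so $\cF'$ is left orthogonal to the image of $\Ind$. If $\cF\in\cU_k$, then $\cF'\in\cU_{k-1}$ by Lemma \ref{lem:smooth}. Hence the image of $\Ind$ is $\cU_k/\cU_{k-1}$, and $\Ext_k(\cF,\cG)=\Ext_{k-1}(\cF',\cG)$ for all $\cF$ and $\cG$. We obtain a long exact sequence
\[
\cdots\to\Ext_{k-1}(\Ind r^*\cF,\cG)\xrightarrow{\ \eta^*\ }\Ext_{k-1}(\cF,\cG)\to\Ext_k(\cF,\cG)\to\cdots .
\]
Now let $\cF$ and $\cG$ be semisimple. Modulo $\cU_{k-1}$, we may replace $j_*$ by the intermediate extension in $\Ind r^*\cF$. This makes it a semisimple object of $\cU_k$. So it remains to show that $\eta^*$ is injective.

Call a homogeneous class $e\in H^\bullet_L(\mathrm{pt})$ \emph{admissible} if $e(\beta)\ne0$. We need two facts about these classes.

First, they are not zero divisors on $\Ext^{ss}_L(r^*\cF,r^!\cG)$. Indeed, $\beta$ acts trivially on $X_L$, so both semisimple complexes descend to $\bar L=L/\beta(\C^\times)$. For such complexes $\Ext^\bullet_L=\C[u]\otimes\Ext^\bullet_{\bar L}$, where $u$ is a character of $L$ with $u(\beta)\ne0$. By the proposition for $L$, the group $\Ext^{ss}_L(r^*\cF,r^!\cG)$ is also of the form $\C[u]\otimes E$. An admissible class is a nonzero multiple of a monic polynomial in $u$, which proves the claim.

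Second, some admissible class kills $r^!\cF'$ in $\cT(L)/\cU(L)$. Let $i\colon X_L\to X$ be the inclusion. By the localization theorem, the maps
\[
r^!\cF'\leftarrow i^!\cF'\to i^*\cF'\leftarrow r^*\cF'
\]
become isomorphisms when the admissible classes are inverted. So multiplication on $r^!\cF'$ by some admissible $e$ factors through a shift of $r^*\cF'\in\cU(L)$.

Suppose now that $a\circ\eta=0$. Then $r^!a$ factors through $r^!\cF'[1]$, and so $e\cdot r^!a=0$. Under the adjunction between $\Ind_!$ and $r^!$, the morphism $a$ corresponds to the composition of $r^!a$ with the unit. This is an element of $\Ext^{ss}_L(r^*\cF,r^!\cG)$ which is killed by $e$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dual}(2)]
By Propositions \ref{prop:unstable} and \ref{prop:kirwan},
\[
R/\langle e_\la:\deg\la>0\rangle\cong\Ext^\bullet_{\cT_\xi}(\cE,\cE).
\]
In $\cT_\xi$, the objects $\cE$ and $\cL_\xi$ have the same simple summands up to shift. So their Ext algebras are Morita equivalent, and we conclude by Corollary \ref{cor:O}.
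\end{proof}

\subsection{Highest weights}\label{sec:hodge}
A \textbf{Hodge system} of type $\la$ is a point $y=(B_i,\phi_i)$ with $\sum\phi_i=0$, together with a cocharacter $x$ of $\bigcap B_i$, such that $x(B_i)=\la_i$ and every $\phi_i$ has weight $1$ for $x$.

\begin{proof}[Proof of Theorem \ref{th:hodge}]
For balanced $\mu$, let $F_\mu$ be the projective variety of parabolics $gP_{\mu_1}g^{-1}$ whose nilradical contains every $\phi_i$, and for which $(B_i)\in g\overline{C_\mu}$. It is nonempty if $y\in\Ss(\cE_\mu)$. The cocharacter $x$ acts on it, because it fixes the $B_i$ and rescales the $\phi_i$.

A fixed point has the form $P_v$, with $v$ conjugate to $\mu_1$ and commuting with $x$. Each $\phi_i$ has weights at least $1$ for $v$, so $v-x$ preserves $y$. Since $x$ is a cocharacter of every $B_i$, stability gives
\[
\deg\mu\le\deg(v,y)=\deg\la+\deg(v-x,y)\le\deg\la .
\]
Equality throughout forces $v=x$ and $\mu=\la$. Thus $y\notin\Ss(\cE_\mu)$ whenever $\mu\ne\la$ and $\deg\mu\ge\deg\la$. Also, $F_\la$ has only one fixed point, so it is the single point $P_x$.

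The complex $\cE_\la$ is the direct image of an intersection complex on $G/P_x\times X$. Its characteristic cycle is obtained by intersecting the characteristic cycle of that complex with $G/P_x\times T^*X$ and pushing forward \cite[9.4.2]{KS}. This intersection has exactly one point over $y$. So, near $y$, it is finite over its isotropic image, and therefore it has the expected dimension. Its multiplicities are then positive, and $y\in\Ss(\cE_\la)$.

Choose a summand $\cL$ of $\cE_\la$ with $y\in\Ss(\cL)$. Then $\sS(\cL)\in\cO_\xi$. It has $\sL(\la)$ as a composition factor, and every other factor $\sL(\mu)$ has $\deg\mu<\deg\la$.
\end{proof}

\subsection{The non-integral case}\label{sec:nonint}
We now allow arbitrary weights, and define $\cO_\xi$ using real parts. For balanced $\la\in\ft^b$, choose $x\in\ft$ and Borel subgroups $B_i\supset T$ with $x(B_i)=\la_i$. Put $s=\exp(2\pi\sqrt{-1}\,x)$ and $H=Z_G(s)^\circ$. Let $X_s$ be the component of $X^s$ containing $(B_i)$. It is a product of $b$ flag varieties of $H$.

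The conjugacy class of $(s,X_s)$ depends only on $\la$, because the stabilizer $W_x$ lies in the Weyl group of $H$. We call such a class a \textbf{sector}. As before, $x$ defines a parabolic of $H$, an orbit $C_\la\subset X_s$ and a complex $\cE_\la\in D^b_H(X_s)$.

\begin{Theorem}\label{th:nonint}
The category of all weight modules is a direct sum over sectors. The summand for $(s,X_s)$ is described by Theorem \ref{th:equiv} for the action of $H$ on $X_s$. Its intersection with $\cO_\xi$ is zero if $\xi$ has nonzero degree on a central cocharacter of $H$. Otherwise this intersection is described by Theorem \ref{th:dual} for $H$. In particular, for generic $\xi$ the category $\cO_\xi$ has finitely many simple objects.
\end{Theorem}

\begin{proof}
Proposition \ref{prop:struktur} holds for all weights. Soergel's theorem for a non-integral block \cite{So,Fi} is Theorem \ref{th:soergel} with $H$ in place of $G$. Hence $M_\la=H^\bullet_H(\cE_\la)^\wedge$.

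This module is free over $\C[[\ft]]^W$. By localization, its support is a union of subspaces $\{(t(B_1),\dots,t(B_b)):t\in\ft\}$ attached to $T$-fixed points $(B_i)\in X_s$. Such a subspace determines the fixed point up to $W$. Suppose that $\la\equiv\mu$ modulo $\Lambda^b$ and $\Hom_S(M_\la,M_\mu)\neq0$. After conjugation, the two sectors then share a $T$-fixed point $(B_i)$. Their elements $s$ have the same image in $B_1/[B_1,B_1]$, so the sectors are equal. This gives the decomposition, and Proposition \ref{prop:ext} for $H$ identifies each summand.

Every $\cE_\la$ is a shifted summand of one for which $x$ is regular, with chamber adjacent to the original $x$. We may add to a regular $x$ any element of $\Lambda$ in the same closed $H$-chamber without changing the sector or the complex. So a simple module is unbounded exactly when its sheaf occurs in a complex $\cE_\nu$ for $H$, with $\nu$ integral and $\deg\nu>0$. If a central cocharacter has nonzero degree, this holds for every Eisenstein sheaf. Otherwise Propositions \ref{prop:unstable} and \ref{prop:kirwan} apply to $H$.

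For generic $\xi$, only the sectors with $H$ semisimple remain, and there are finitely many of these.
\end{proof}

\section{Schubert calculus and the tensor product cone}\label{sec:horn}

Let $\sS_0$ be the simple $A$-module attached to the constant sheaf $\cE_0$. For balanced integral $\la$, the fibre of $G\times^{P_x}\overline{C_\la}\to X$ over a general point is an intersection $F^{\mathrm{gen}}_\la$ of $b$ Schubert varieties in general position in $G/P_x$.

\begin{Corollary}\hfill
\begin{enumerate}
\item The multiplicity $[\sS_0:\sL(\la)]$ is the dimension of the monodromy invariants in $IH^\bullet(F^{\mathrm{gen}}_\la)$. It is nonzero if and only if the product of the $b$ Schubert classes in $H^\bullet(G/P_x)$ is nonzero.
\item The module $\sS_0$ lies in $\cO_\xi$ if and only if $\big(V(n\xi_1)\otimes\dots\otimes V(n\xi_b)\big)^G\ne0$ for some $n\ge1$.
\end{enumerate}
\end{Corollary}

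\begin{proof}
Over a dense open set, $\cE_\la$ is a sum of shifted semisimple local systems with total fibre $IH^\bullet(F^{\mathrm{gen}}_\la)$. Its constant summands correspond to the trivial local systems. There is at least one of these if the fibre is nonempty, and by Kleiman transversality this happens exactly when the product is nonzero. This proves (1).

The singular support of $\cE_0$ is the zero section. So (2) follows from Theorem \ref{th:dual}(1), the Hilbert--Mumford criterion and the Borel--Weil theorem.
\end{proof}

Thus the inequalities $\deg\la\le0$, with $\sL(\la)$ a composition factor of $\sS_0$, cut out the regular part of the tensor product cone. For maximal parabolics they are the inequalities of Berenstein and Sjamaar \cite{BS}.

\begin{Example}
Let $G=PGL_2$ and $b=3$, so that the Moore--Tachikawa variety is $\C^2\otimes\C^2\otimes\C^2$. Identify $\Lambda$ with $\mathbb Z$. The module $\sS_0$ contains $\sL(0,0,0)$ once. For each $n\ge1$ it contains $\sL(-n,-n,-n)$ twice, as the fibre is $\mathbb P^1$. It contains $\sL(n,-n,-n)$ and its two permutations once each, as the fibre is a point. There are no other factors.

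Write $u,v,w$ for the exponentials of $(1,-1,-1)$ and its permutations. The character of $\sS_0$ is
\[
\frac{uvw\,\big(\frac1{1-u}+\frac1{1-v}+\frac1{1-w}-1-\frac1{1-uvw}\big)}{(1-uv)(1-vw)(1-uw)}=\frac{uvw}{(1-u)(1-v)(1-w)(1-uvw)} .
\]
This is the character of a Fock module for the Weyl algebra of $\C^2\otimes\C^2\otimes\C^2$. It is bounded above exactly when $\xi_1,\xi_2,\xi_3$ satisfy the triangle inequalities.
\end{Example}

\begin{thebibliography}{KTWWY}

\bibitem[AB]{AB} M.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[Ba]{Ba} E.~Backelin, \emph{Representation of the category $\cO$ in Whittaker categories}, Int. Math. Res. Not. (1997).

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

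\bibitem[BTX]{BTX} F.~Benini, Y.~Tachikawa and D.~Xie, \emph{Mirrors of 3d Sicilian theories}, J. High Energy Phys. (2010).

\bibitem[BS]{BS} A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980).

\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions II: category $\cO$ and symplectic duality}, Ast\'erisque \textbf{384} (2016).

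\bibitem[BM]{BM} T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001).

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Ring objects in the equivariant derived Satake category from Coulomb branches}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[Fi]{Fi} P.~Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv. Math. \textbf{217} (2008).

\bibitem[FGT]{FGT} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Lagrangian subvarieties of hyperspherical varieties}, preprint (2023).

\bibitem[Gi91]{Gi91} V.~Ginzburg, \emph{Perverse sheaves and $\C^*$-actions}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[Gi25]{Gi25} V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. \textbf{111} (1993).

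\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and O.~Yacobi, \emph{On category $\cO$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978).

\bibitem[MN]{MN} K.~McGerty and T.~Nevins, \emph{Morse decomposition for $D$-module categories on stacks}, preprint (2014).

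\bibitem[MT]{MT} G.~Moore and Y.~Tachikawa, \emph{On 2d TQFTs whose values are holomorphic symplectic varieties}, String-Math 2011, Proc. Sympos. Pure Math. \textbf{85} (2012).

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[We]{We} B.~Webster, \emph{Koszul duality between Higgs and Coulomb categories $\cO$}, arXiv:1611.06541.

\end{thebibliography}

\end{document}
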